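\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Be}{\bm{e}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}\ }

\title{On connectivity and mixing time of fibers of sparse tables in multiple logistic regression}
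\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exact conditional tests for logistic regression with any fixed number of equally spaced covariates, when $n$ subjects are scattered at random over $V$ combinations of levels. We prove that the Markov chain with moves of degree $d$, started at data from the model, mixes in $n(\log n)^{O(1)}$ steps if $V\le n^{2d-1}/(\log n)^{O(1)}$. Both bounds are optimal up to the logarithmic factors. Thus moves of degree two do not need positive marginals: a sample size near the cube root of the number of cells is enough. If $d$ is even and each covariate has sufficiently many levels, the moves connect every fiber which is bounded away from separation, and the chain mixes at this speed from every starting point. The same holds for moves of degree two and all designs with positive marginals of comparable sizes. For these fibers this proves the connectivity conjectured by Hara, Takemura and Yoshida.
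\end{abstract}

\section{Introduction}

The method of \citet{DS} carries out an exact conditional test by a random walk on a fiber, the set of all data sharing the observed sufficient statistic. The walk has to reach the bulk of the fiber, and it has to do so quickly. A Markov basis ensures the first property, but for logistic regression Markov bases are out of reach. Already for one covariate with 16 levels the minimal one has 123,330 moves \citep{HAT}. In practice only moves of low degree are used. The algorithm of \citet{FMS} works in this way, and its implementation by \citet{ZMG} uses by default the moves which exchange at most two successes with as many failures. We say that a move has degree $d$ if it exchanges $d$ successes with $d$ failures.

The known justification of this practice requires an observation at every combination of levels of the covariates. Under this assumption of positive marginals, moves of degree two connect all fibers for one equally spaced covariate \citep{CDDH} and for two \citep{HTY}. The latter paper conjectures the same for any number of covariates. But the assumption forces the sample size $n$ to be at least the number $V$ of combinations. Three covariates with a hundred levels each would need a million subjects. Moreover these results give no bound on the number of steps.

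In this paper we determine, up to logarithmic factors, how many subjects and how many steps are needed. For any fixed number of covariates, drawn from a distribution comparable to the uniform one, moves of degree $d$ start to work at
\[
n\approx V^{1/(2d-1)}.
\]
Below this sample size the chain is trapped in an exponentially small part of the fiber. Above it the chain mixes in $n(\log n)^{O(1)}$ steps. For even $d$ and sufficiently many levels we prove that every fiber bounded away from separation is connected. We deduce the conjecture of \citet{HTY} for such fibers when the marginals are of comparable sizes. For comparison, recursive enumeration in the manner of \citet{HMP} stores on the order of $n^{m+1}V$ values of the sufficient statistic for $m$ covariates.

The closest earlier result on sparse designs comes from additive combinatorics. Improving on \citet{FP}, \citet{CG} showed that all Freiman homomorphisms on a random subset of size $C(V\log V)^{1/3}$ of an abelian group of order $V$ are affine. In our language, the moves of degree two generate the lattice of all moves. This is the same exponent $1/3$, but generating the lattice does not imply connectivity of a fiber or bound a mixing time. Rapid mixing is known when there are no covariates \citep{LY}, for a fixed number of knapsack inequalities \citep{MS}, and for binary matrices with given row and column sums \citep{FQW}. We know of no earlier mixing bound for moves of bounded degree in logistic regression with growing numbers of levels.

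Section~\ref{sec:model} describes the model and the Markov chain. Section~\ref{sec:slab} gives a logarithmic Sobolev inequality for a neighborhood of a fiber, valid for every design. The main theorems are in Section~\ref{sec:main}, followed by examples in Section~\ref{sec:examples} and open problems in Section~\ref{sec:remarks}. The longer proofs are collected in the Appendix.

\section{Multiple logistic regression and moves of bounded degree}
\label{sec:model}

Write $[J]=\{1,\dots,J\}$. Let $Q=[J_1]\times\dots\times[J_m]$, $J_l\ge2$, be the set of cells, and let $V=|Q|$. For $u\in Q$ put
\[
\bar u=\Bigl(1,\frac{2u_1-J_1-1}{J_1-1},\dots,\frac{2u_m-J_m-1}{J_m-1}\Bigr)\in[-1,1]^{m+1}.
\]
A {\em design} assigns a cell $a_i\in Q$ to each subject $i\in[n]$. Given the design, the responses $X_i\in\{0,1\}$ (failure or success) are independent, with
\begin{equation}\label{eq:model}
\operatorname{logit}\Pr(X_i=1)=\theta\cdot\bar a_i,\qquad |\theta|\le K .
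\end{equation}
Here $|\cdot|$ is the Euclidean norm and $K\ge1$ is a constant. We call the design {\em random} if the $a_i$ are independent with a common distribution $\pi$ such that
\begin{equation}\label{eq:design}
1/(KV)\le\pi(u)\le K/V,\qquad u\in Q .
\end{equation}

The sufficient statistic is $AX$, where $A=(\bar a_1,\dots,\bar a_n)$. A {\em fiber} is a nonempty set $F=\{x\in\{0,1\}^n\mid Ax=b\}$. The conditional distribution of $X$ on $F$ is the uniform distribution $\mu_F$. Counting successes and failures in each cell gives the usual $2\times J_1\times\dots\times J_m$ table, with marginals $n_u=\#\{i\mid a_i=u\}$. Connectivity and upper bounds on the total variation distance pass from $F$ to the fiber of tables.

Let $\Be_i$ be the $i$-th unit vector, and let $\cB_d$ be the set of moves
\[
\Be_{i_1}+\dots+\Be_{i_d}-\Be_{i_{d+1}}-\dots-\Be_{i_{2d}},\qquad
a_{i_1}+\dots+a_{i_d}=a_{i_{d+1}}+\dots+a_{i_{2d}},
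\]
with distinct subjects $i_1,\dots,i_{2d}$. On tables, each element of $\cB_2$ is zero or one of the moves of \citet{HTY}. Consider the following Markov chain. With probability $1/2$ stay at $x$. Otherwise choose $z\in\cB_d$ uniformly, and go to $x+z$ if $x+z\in\{0,1\}^n$. Its transition matrix $P_d$ is symmetric, so that $\mu_F$ is stationary.

\begin{definition}\label{def:overlap}
Let $W$ be a set of subjects. A vector $x\in\{0,1\}^W$ is {\em $\varepsilon$-overlapping} if
\begin{equation}\label{eq:overlap}
\sum_{i\in W}\bigl((1-2x_i)\,\omega\cdot\bar a_i\bigr)^+\ge\varepsilon|W||\omega|
\qquad\text{for all }\omega\in\R^{m+1}.
\end{equation}
\end{definition}

The left side equals $\sum_i(\omega\cdot\bar a_i)^+-\omega\cdot Ax$, so this is a property of the fiber of $x$. It is a quantitative form of the condition of \citet{AA} for the existence of the maximum likelihood estimate, namely that no hyperplane separates the successes from the failures.

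Throughout, $m$, $d\ge2$, $K$ and $\varepsilon$ are fixed. The letters $c,C$ denote positive constants depending only on them, and $\Lambda$ denotes a factor $(\log n)^C$. These may change from line to line. A quantity is {\em negligible} if it is $O(n^{-k})$ for every $k$, uniformly in $Q$, $\pi$ and $\theta$. An event holds {\em with overwhelming probability} if its complement has negligible probability.

\begin{lemma}\label{lem:overlap}
{\rm(a)} For a random design and $\varepsilon\le\varepsilon_0(m,K)$, data from (\ref{eq:model}) are $\varepsilon$-overlapping with overwhelming probability.
{\rm(b)} If $x$ is $\varepsilon$-overlapping, then its restriction to a uniformly chosen set of $N$ subjects is $\varepsilon/2$-overlapping with probability at least $1-Ce^{-cN}$.
\end{lemma}

\begin{proof}
For $|\omega|=1$ the summands in (\ref{eq:overlap}) are bounded and Lipschitz in $\omega$. In (a) their mean is at least $c\,\E|\omega\cdot\bar a_i|\ge c\,\E(\omega\cdot\bar a_i)^2\ge c$. In (b) it is at least $\varepsilon$. Apply Hoeffding's inequality on a finite net of unit vectors.
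\end{proof}

We recall some facts on entropy. For a finite measure $\mu$ and $f\ge0$,
\[
\Ent_\mu(f^2)=\inf_{\alpha>0}\int\alpha^2\phi(f/\alpha)\,d\mu,\qquad \phi(y)=y^2\log y^2-y^2+1 .
\]
The infimum is attained when $\alpha^2$ is the mean of $f^2$. We write $\Ent_F$ for the counting measure on $F$. Entropy is monotone and homogeneous in $\mu$, obeys the chain rule under conditioning, and is subadditive over independent coordinates. We have $\phi(y)\ge(y-1)^2$, and $\phi(y)\le2(y-1)^2$ for $y\le1$. The latter bound and Theorem A.1 of \citet{DSC} give, for a probability measure with smallest atom $\mu_{\min}$,
\begin{equation}\label{eq:ent}
\Ent_\mu(f^2)\le2(\osc f)^2,\qquad \Ent_\mu(f^2)\le C\log(2/\mu_{\min})\Var_\mu f,
\end{equation}
where $\osc f=\sup f-\inf f$. The first inequality holds for every probability measure.

Let $\cH(f)=\sum_{\{x,y\}}c_{xy}(f(x)-f(y))^2$ be a quadratic form on a set $F\subset\{0,1\}^n$, with jump rates $c_{xy}\ge0$ and matrix $H$. Suppose that $\Ent_F(f^2)\le T\,\cH(f)$ for all $f\ge0$. Then Theorem 3.7 of \citet{DSC} gives
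\begin{equation}\label{eq:heat}
|F|\,(e^{-tH})_{xx}-1\le e^{2-t/T}\qquad(x\in F,\ t\ge T\log n).
\end{equation}
If $P=I-H$ is a transition matrix with diagonal entries at least $1/4$, its eigenvalues satisfy $\lambda^2\le e^{-(1-\lambda)/2}$, and hence
\begin{equation}\label{eq:tv}
\|P^t(x,\cdot)-\mu_F\|_{\rm TV}\le2e^{-t/(4T)}\qquad(x\in F,\ t\ge2T\log n).
\end{equation}

\section{A logarithmic Sobolev inequality near a fiber}
\label{sec:slab}

We first relax the constraint $Ax=b$ by the contribution of a bounded number of subjects, so that single responses can be changed. No assumption on the design is needed for this. Consider a fiber with $N$ subjects and statistic $b$. Put $\rho=(m+1)^{3/2}$ and
\[
S_j=\{w\in\{0,1\}^N\mid |Aw-b|\le j\rho\},\qquad
\Gamma(h)=\sum_{w,\,w+\Be_i\in S_3}\bigl(h(w+\Be_i)-h(w)\bigr)^2 .
\]

\begin{theorem}\label{thm:slab}
If the fiber is $\varepsilon$-overlapping and $N\ge C$, then every $h\ge0$ on $S_3$ satisfies
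\[
\Ent_{S_1}(h^2)\le(\log N)^C\,\Gamma(h)+N^{-5}\sum_{w\in S_3}(h(w)-1)^2 .
\]
\end{theorem}

The proof is in Appendix~\ref{app:slab}. It represents the responses by independent logistic variables, holds these fixed, and adjusts the parameter until the statistic is close to $b$. This device is known from the conditional sampling method of \citet{LT}. We use it to transfer the subadditivity of entropy from independent variables to $S_1$.

\section{Connectivity and mixing time of fibers in multiple logistic regression}
\label{sec:main}

The following is our main theorem.

\begin{theorem}\label{thm:main}
There are constants $C_*$ and $J_*$ such that the following holds for a random design whenever
\begin{equation}\label{eq:range}
V\le\frac{n^{2d-1}}{(\log n)^{C_*}},\qquad t\ge n(\log n)^{C_*}.
\end{equation}
\begin{enumerate}
\item[\rm(a)] Let $X$ follow the model (\ref{eq:model}) and let $F$ be its fiber. With overwhelming probability,
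\[
\|P_d^t(X,\cdot)-\mu_F\|_{\rm TV}\le1/n .
\]
\item[\rm(b)] Let $d$ be even and $\min_lJ_l\ge J_*$. With overwhelming probability, $\cB_d$ connects every $\varepsilon$-overlapping fiber $F$, and
\[
\max_{x\in F}\|P_d^t(x,\cdot)-\mu_F\|_{\rm TV}\le1/n .
\]
\end{enumerate}
\end{theorem}

Part (a) allows any numbers of levels, including binary covariates. Part (b) does not assume the model, so it also applies under alternatives. The proof occupies Appendices~\ref{app:trees}--\ref{app:sparse}. Apart from the logarithmic factors, neither inequality in (\ref{eq:range}) can be improved.

\begin{theorem}\label{thm:lower}
Let the design be random, let $X$ follow (\ref{eq:model}), and let $\log V=o(n)$. The following statements hold for the fiber $F$ of $X$ with probability tending to one.
\begin{enumerate}
\item[\rm(a)] If $V/n^{2d-1}\to\infty$, then the set of points connected to $X$ by $\cB_1\cup\dots\cup\cB_d$ has $\mu_F$-measure at most $e^{-cn}$.
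\item[\rm(b)] The set of points which $P_d$ can reach from $X$ in $cn$ steps has $\mu_F$-measure at most $e^{-cn}$.
\end{enumerate}
\end{theorem}

\begin{proof}
There are at most $(n+1)^{m+1}V$ fibers. Hence with probability at least $1-1/n$ the model gives $F$ probability at least $1/(n(n+1)^{m+1}V)=e^{-o(n)}$. It is then enough to show that the model gives the two sets exponentially small probability.

In (a), a given subject occurs in some move with probability at most $Cn^{2d-1}/V\to0$. So with probability tending to one at least $n/2$ subjects occur in no move. Their responses never change, and any given values of $n/2$ responses have probability at most $e^{-cn}$. In (b), each point has probability at most $e^{-c'n}$ for a constant $c'>0$, while a Hamming ball of radius $2dcn$ has at most $e^{c'n/2}$ points if $c$ is small.
\end{proof}

Thus if $V=n^{\gamma+o(1)}$ and $\gamma$ is not an odd integer, a degree $d\ge2$ works if and only if $2d-1>\gamma$. By subsampling we also obtain a result for fixed designs, proved at the end of Appendix~\ref{app:sparse}.

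\begin{theorem}\label{thm:positive}
There are constants $C_*$ and $J_*$ with the following property. Consider any design with $\min_lJ_l\ge J_*$ and $n/(KV)\le n_u\le Kn/V$ for all $u\in Q$. Then $\cB_2$ connects every $\varepsilon$-overlapping fiber $F$, and $\max_{x\in F}\|P_2^t(x,\cdot)-\mu_F\|_{\rm TV}\le1/n$ for $t\ge n(\log n)^{C_*}$.
\end{theorem}

We describe the plan of the proof of Theorem~\ref{thm:main}. Near the threshold a subject belongs to only $(\log n)^{O(1)}$ moves. We therefore start with a much larger family of moves, indexed by trees. A tree move would be a sequence of moves of $\cB_d$ if there were subjects in certain intermediate cells. In Appendix~\ref{app:trees} we show that a bounded number of subjects, arranged in a tree, can imitate a success or a failure in any cell. In Appendix~\ref{app:tree-lsi} such trees absorb the error $b-Aw$ in Theorem~\ref{thm:slab}, which yields a logarithmic Sobolev inequality for tree moves on the fiber itself.

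In Appendix~\ref{app:sparse} we keep only the rare trees whose intermediate cells are occupied. This is spectral sparsification by a matrix Chernoff bound \citep{SS,Tropp}; see \citet{BBP} for related results on exponentially large spaces. The usual form of the bound costs a factor $\log|F|$, which is of order $n$. The logarithmic Sobolev inequality reduces this cost to a power of $\log n$, and this gives the exponent $2d-1$.

\section{Examples}
\label{sec:examples}

\subsection{A tree move}
Let $m=1$ and $d=2$, and name subjects by their levels. The move
\[
z=\Be_2+\Be_9+\Be_{10}-\Be_1-\Be_7-\Be_{13}
=(\Be_2+\Be_{10}-\Be_7-\Be_5)+(\Be_5+\Be_9-\Be_1-\Be_{13})
\]
has degree three. If it is applicable and there is a subject at level $5$, then it can be carried out in two steps. We begin with the first bracket if that subject is a success, and with the second otherwise. The same use of an intermediate cell appears in the proofs of \citet{HTY}.

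\subsection{Odd degrees}
Let $x_i$ be the parity of the first covariate of subject $i$. If $d$ is odd, then $d$ odd numbers and $d$ even numbers never have the same sum, so no move of $\cB_d$ applies at $x$. This is why $d$ is even in Theorem~\ref{thm:main}(b).

\subsection{Moves between adjacent cells}
The second conjecture of \citet{HTY} uses only those moves of $\cB_2$ which shift one success by $\delta$ and another by $-\delta$, with $\delta\in\{0,\pm1\}^m$. This restriction is not possible, even for $m=2$. Let $J_1=J_2=J\ge12$ be a multiple of four. Put one subject in each cell $(j,k)$, a success if and only if $k\le\max(j,J/2)$. A shift by $(1,0)$, $(0,-1)$, $(1,-1)$ or $(-1,-1)$ never leads from a success to a failure. One of $\pm\delta$ is in this list for each $\delta\ne0$, so no such move applies. Yet the successes at $(2,J/2)$ and $(J,J)$ can be exchanged with the failures at $(J/2,3J/4)$ and $(J/2+2,3J/4)$.

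\section{Concluding remarks}
\label{sec:remarks}

Our results are asymptotic. The constants depend on the number of covariates, and we have not tried to make them small. Theorem~\ref{thm:positive} makes no claim for fibers close to separation or for very unequal marginals.

A logarithmic gap remains between Theorems~\ref{thm:main} and~\ref{thm:lower}. We expect that the only obstruction is a subject which belongs to too few moves, as in the theorem of \citet{CG}.

\begin{conjecture}
With probability tending to one, the conclusions of Theorem~\ref{thm:main} hold for $V\le c\,n^{2d-1}/\log n$ and $t\ge Cn\log n$.
\end{conjecture}

It would also be useful to treat covariates with unbounded range, for which the subjects in the tails belong to fewer moves, and responses with more than two categories.

\section*{Appendix}
\appendix

In Appendices~\ref{app:slab} and~\ref{app:tree-lsi} the number $N$ of subjects is larger than a constant, and $\Lambda$ stands for $(\log N)^C$.

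\section{Proof of Theorem \ref{thm:slab}}
\label{app:slab}

Every $w\in S_3$ is $\varepsilon/2$-overlapping. In particular the $\bar a_i$ span $\R^{m+1}$. Let $g_1,\dots,g_N$ be independent standard logistic variables, and put $\ell_i(\theta)=g_i+\theta\cdot\bar a_i$. The {\em region} of $w$ is the set of $\theta\in\R^{m+1}$ such that $\ell_i(\theta)>0$ when $w_i=1$ and $\ell_i(\theta)<0$ when $w_i=0$. A fixed $\theta$ lies in this region with probability
\[
p_\theta(w)=e^{\theta\cdot Aw}\Big/\prod_i(1+e^{\theta\cdot\bar a_i}).
\]
Let $\cP_j=\cP_j(g)$ be the set of $w\in S_j$ with nonempty region. Almost surely, for every $\theta$ the vectors $\bar a_i$ with $\ell_i(\theta)=0$ are linearly independent. We assume this from now on.

\step{1} {\em $\cP_1$ is nonempty, and any two points of $\cP_2$ are joined within $\cP_3$ by changes of single coordinates.}

For $\beta\in A[0,1]^N$, maximize $g\cdot y$ subject to $y\in[0,1]^N$ and $Ay=\beta$. By duality there is $\theta$ such that every maximizer has $y_i=1$ if $\ell_i(\theta)>0$ and $y_i=0$ if $\ell_i(\theta)<0$. The remaining columns of $A$ are independent. So the maximizer $y(\beta)$ is unique and has at most $m+1$ fractional coordinates. Conversely, each $\theta$ defines in this way a face of the cube, and each point $y$ of this face equals $y(Ay)$. Hence $y(\cdot)$ has a compact graph and is continuous.

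Call $w\in\{0,1\}^N$ a rounding of $y$ if $\|w-y\|_\infty<1$. Every rounding $w$ of $y(\beta)$ satisfies $|Aw-\beta|\le\rho$, and it has a nonempty region, as we see by perturbing $\theta$. Taking $\beta=b$ shows that $\cP_1\ne\emptyset$. For $w,w'\in\cP_2$ let $\beta$ run along the segment from $Aw$ to $Aw'$, so that $y(\beta)$ runs from $w$ to $w'$. The roundings of $y(\beta)$ form a subcube contained in $\cP_3$, and they remain roundings under a small change of $\beta$. This gives the required path.

\step{2} {\em Usually $\cP_3$ is small.}

For $w\in S_3$, the overlap gives $p_\theta(w)\le e^{-\varepsilon N|\theta|/2}$, while $p_\theta(w)\ge e^{-CN}$ for $|\theta|\le1$. Hence there is a constant $\Theta$ such that $\{|\theta|>\Theta\}$ carries at most a fraction $e^{-N}$ of $\int p_\theta(w)\,d\theta$. For $|\theta|\le\Theta$ the ratio $p_\theta(w)/p_\theta(w')$ is bounded for $w,w'\in S_3$. So there is a number $M>0$ with
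\begin{equation}\label{eq:M}
cM\le\int p_\theta(w)\,d\theta\le CM\qquad(w\in S_3).
\end{equation}

Put $\delta=(\log N)^2/N$. Call $g$ {\em tame} if some ball of radius $\delta$ contains the regions of all points of $\cP_3$ and meets at most $(\log N)^3$ of the hyperplanes $\{\ell_i=0\}$. In this case $|\cP_3|\le\Lambda$. Fix $w\in S_3$, $|\theta|\le\Theta$ and a set $B$ of at most $m+1$ subjects. Condition on $g_B$, and on $\ell_i(\theta)$ having the sign prescribed by $w_i$ for all $i\notin B$. We claim that $g$ is then tame with probability at least $1-N^{-10}$.

The $\ell_i(\theta)$, $i\notin B$, are still independent, and $\Pr(|\ell_i(\theta)|<y)$ lies between $cy$ and $Cy$ for $0<y\le1$. Chernoff's bound gives the condition on hyperplanes for the ball centered at $\theta$. Next take a fine finite net of unit vectors $\omega$. By the overlap, at least $cN$ subjects $i\notin B$ have $(1-2w_i)\,\omega\cdot\bar a_i\ge\varepsilon/4$. Except with probability $e^{-c(\log N)^2}$, at least $c(\log N)^2$ of them have $|\ell_i(\theta)|<\varepsilon\delta/8$. Suppose that $\theta+y\omega'$ lies in the region of $w'$, where $y\ge\delta$ and the unit vector $\omega'$ is near $\omega$. Then $w'$ differs from $w$ at all these subjects. Every term $(w'_i-w_i)\,\omega'\cdot\bar a_i$ with $i\notin B$ is nonnegative, so that
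\[
\omega'\cdot(Aw'-Aw)\ge c(\log N)^2-C>6\rho .
\]
Thus $w'\notin S_3$, and the claim follows.

\step{3} {\em Put $\kappa=N^{m+1}M$, and let $w^j$ be $w$ with the $j$-th coordinate changed. For $w\in S_3$,}
\begin{gather}
\Pr(w\in\cP_3)\le C\kappa,\quad \Pr(w,w^j\in\cP_3)\le\frac{C\kappa}{N},\quad
\Pr(w\in\cP_3,\ g\text{ not tame})\le\frac{C\kappa}{N^{10}},\label{eq:upper}\\
\Pr(w\in\cP_3,\ g\text{ tame})\ge\kappa/\Lambda .\label{eq:lowerprob}
\end{gather}

The closure of a nonempty region has a vertex. It is given by $\ell_i(\theta)=0$, $i\in B$, for a set $B$ of $m+1$ subjects with $\det A_B\ne0$. If $w$ and $w^j$ both have nonempty regions, these share a facet in $\{\ell_j=0\}$, and we can take $j\in B$. Fix $B$ and substitute $g_B=-A_B^{\top}\theta$. The logistic density at $\theta\cdot\bar a_i$ is the product of the probabilities of the two responses, so it is less than either. Hence the probability that $B$ gives a vertex of the region of $w$ is at most $|\det A_B|\int p_\theta(w)\,d\theta\le CM$. By Step 2, the probability that in addition $g$ is not tame is at most $CMN^{-10}$. Summing over $B$ gives (\ref{eq:upper}).

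By Step 2 with $B=\emptyset$ and (\ref{eq:M}), the volume of the region of $w$, multiplied by the indicator that $g$ is tame, has expectation at least $cM$. This product never exceeds $C\delta^{m+1}$, which gives (\ref{eq:lowerprob}).

\step{4} Using one more independent random variable, choose a uniform point $Y$ of $\cP_1(g)$. By (\ref{eq:lowerprob}), $\Pr(Y=w)\ge\kappa/\Lambda$ for every $w\in S_1$. If we change $g_j$ alone, every point of the new set $\cP_1$ equals $w$ or $w^j$ for some $w\in\cP_2(g)$. Subadditivity of entropy and (\ref{eq:ent}) therefore give
\[
\frac\kappa\Lambda\Ent_{S_1}(h^2)\le\Ent\bigl(h(Y)^2\bigr)
\le CN\,\E\,(\osc_{\cP_2}h)^2+C\sum_j\E\sum_{w\in\cP_2}\bigl(h(w)-h(w^j)\bigr)^2 .
\]
The last term is at most $C\kappa\Gamma(h)$ by (\ref{eq:upper}). If $g$ is tame, Step 1 shows that $(\osc_{\cP_2}h)^2$ is at most $\Lambda\sum_{w,w^j\in\cP_3}(h(w)-h(w^j))^2$. Otherwise it is at most $4\sum_{w\in\cP_3}(h(w)-1)^2$. By (\ref{eq:upper}),
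\[
N\,\E\,(\osc_{\cP_2}h)^2\le\Lambda\kappa\,\Gamma(h)+C\kappa N^{-9}\sum_{w\in S_3}(h(w)-1)^2 .
\]
This proves the theorem. \qed

\section{Trees and a flexibility lemma}
\label{app:trees}

Put $r=2d-1$. Let $Q_0$ be the set of $u\in Q$ with $\lfloor J_l/4\rfloor<u_l\le J_l-\lfloor J_l/4\rfloor$ for all $l$.

\begin{lemma}\label{lem:box}
\begin{enumerate}
\item[\rm(a)] Every $u\in Q$ has at least $cV^{r-1}$ representations as a sum of $d$ points of $Q_0$ minus a sum of $d-1$ points of $Q_0$.
\item[\rm(b)] A signed sum of $d$ points of $Q_0$ has at least $cV^{d-1}$ representations, with the same signs, by points of $Q$.
\item[\rm(c)] Given a constant $R$, let $p_0$ be a large enough constant and let $|p^\pm-p_0|\le R$. Every $y\in\Z^m$ with $|y_l|\le RJ_l$ for all $l$ has at least $cV^{p^++p^--1}$ representations as a sum of $p^+$ points of $Q_0$ minus a sum of $p^-$ points of $Q_0$.
\end{enumerate}
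\end{lemma}

\begin{proof}
We may take $m=1$, $J=J_1$. In (a), a sum of two points of $Q_0$ minus a third takes all integer values in an interval which contains $[J]$ with a margin of at least $\max(0,J/4-1)$ on each side. For bounded $J$ one representation is enough. For large $J$, choose the other $2d-4$ points within $J/(100d)$ of the center; then at least $cJ^2$ triples complete the representation. In (b), shift $d-1$ of the points by at most $\lfloor J/4\rfloor/d$ and adjust the last one. In (c), the signed sum of independent uniform points of $Q_0$ is symmetric and unimodal, with mean at most $2RJ$ in absolute value. By the Berry--Esseen theorem it is more than $3RJ$ from its mean with probability at least $1/2$. It takes at most $CJ$ values, so every value within $3RJ$ of the mean has probability at least $c/J$.
\end{proof}

Let $W$ be a set of $N$ subjects. A {\em rooted tree} $\tau$ on $W$ has a label $u(\tau)\in Q$ and a vector $z(\tau)\in\Z^W$, defined recursively. A subject $i\in W$ is a rooted tree, called a leaf, with label $a_i$ and vector $\Be_i$. Suppose that $\tau_1,\dots,\tau_r$ are rooted trees with disjoint sets of leaves, and that
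\[
u=u(\tau_1)+\dots+u(\tau_d)-u(\tau_{d+1})-\dots-u(\tau_r)\in Q .
\]
Then $(\tau_1,\dots,\tau_r)$ is a rooted tree. Its root is an {\em inner node} with label $u$, and its vector is the same signed sum of the $z(\tau_j)$. Thus $Az(\tau)=\overline{u(\tau)}$. The label of an inner node need not be an occupied cell.

A {\em closed tree} is a tuple $(\tau_1,\dots,\tau_{2d})$ of rooted trees with disjoint leaves, such that the first $d$ labels and the last $d$ labels have the same sum. Its vector $\sum_{j\le d}z(\tau_j)-\sum_{j>d}z(\tau_j)$ lies in the kernel of $A$. For either kind of tree, $L(\tau)$ is the number of leaves. A rooted tree {\em fits} $x\in\{0,1\}^W$ with sign $s=\pm1$ if $x+sz(\tau)\in\{0,1\}^W$.

\begin{definition}
Given a constant $L_0$, we call $x\in\{0,1\}^W$ {\em $\gamma$-flexible} if for every $u\in Q$ and both signs $s$,
\[
\sum_\tau VN^{-L(\tau)}\ge\gamma .
\]
The sum is over the rooted trees with label $u$ and $r<L(\tau)\le L_0$ which fit $x$ with sign $s$.
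\end{definition}

\begin{definition}
The set $W$ is {\em regular} if $V\le N^r$ and the following hold.
\begin{enumerate}
\item[\rm(R1)] For all $y\in\Z^m$ and all choices of signs, at most $6KN^r/V$ tuples of $r$ distinct subjects of $W$ satisfy $\pm a_{i_1}\pm\dots\pm a_{i_r}=y$.
\item[\rm(R2)] There are weights $\lambda_i\in[1/(KN),K/N]$ such that for every box $B\subset Q$ and $\xi\in\R^m$,
\[
\Bigl|\sum_{i\in W,\ a_i\in B}\lambda_ie^{2\pi{\rm i}\,\xi\cdot a_i}-\frac1V\sum_{u\in B}e^{2\pi{\rm i}\,\xi\cdot u}\Bigr|\le N^{-1/3}.
\]
\end{enumerate}
\end{definition}

The label of a rooted tree is a signed sum of the labels of its leaves. Fixing all but $r$ leaves and using (R1), we get for regular $W$, any $u\in Q$ and any subject $i$,
\begin{equation}\label{eq:treebound}
\sum_{u(\tau)=u}VN^{-L(\tau)}\le C,\qquad
\sum_{u(\tau)=u,\ i\text{ a leaf of }\tau}VN^{-L(\tau)}\le\frac CN .
\end{equation}
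Both sums are over $r<L(\tau)\le L_0$, and $C$ depends on $L_0$.

\begin{lemma}\label{lem:random}
Consider a random design. Let $W,W_1,\dots,W_r$ be fixed sets of subjects, not necessarily disjoint, each of size at least $\max\{\sqrt n,\,(V(\log n)^{2r+3})^{1/r}\}$. With overwhelming probability:
\begin{enumerate}
\item[\rm(a)] for all $y$ and all signs, at most $6K\prod_j|W_j|/V$ tuples of distinct subjects $i_j\in W_j$ satisfy $\pm a_{i_1}\pm\dots\pm a_{i_r}=y$;
\item[\rm(b)] $W$ is regular;
\item[\rm(c)] under the model (\ref{eq:model}), the restriction $X_W$ is $c$-flexible, for any $L_0\ge2r-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $V\le n^r$, union bounds over cells, boxes and values of $y$ are harmless.

(a) More generally, let $Z$ be the corresponding count for $k\le r$ sets, and put $p=\lceil(\log n)^2\rceil$. Expand $\E Z^p$ as a sum over $p$ tuples. Given the earlier tuples, at most $(kp)^k$ choices of the next one contain no new subject. Every other choice satisfies its equation with conditional probability at most $K/V$. So $\E Z^p\le((kp)^k+K\prod_j|W_j|/V)^p$, and except with probability $e^{-p}$,
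\begin{equation}\label{eq:moment}
Z\le e\Bigl((kp)^k+K\prod_{j\le k}|W_j|/V\Bigr).
\end{equation}

(b) Let $N=|W|$. Condition (R1) follows from (a). For (R2) take $\lambda_i=1/(NV\pi(a_i))$ and apply Hoeffding's inequality for $\xi$ in a grid of $[0,1]^m$ of polynomial size.

(c) Condition on the responses. With overwhelming probability there are $2r-1$ disjoint groups of $cN$ subjects of $W$, with any prescribed common response in each group. The cells are still independent and satisfy (\ref{eq:design}) with a larger constant. Fix $u$ and $s$. First count the fitting trees with $r$ leaves and label $u$, taking the $j$-th leaf from the $j$-th group.

Call a choice of the last $r-1$ leaves completable if the label then required of the first leaf lies in $Q$. By Lemma~\ref{lem:box}(a) and the bounded differences inequality, at least $cN^{r-1}$ choices are completable, with overwhelming probability. Given the cells of those $r-1$ groups, the number of trees is a sum of independent terms, one for each subject of the first group. Its mean is at least $cN^r/V$, and by (\ref{eq:moment}) we may assume that each term is bounded by $C((\log n)^{2r}+N^{r-1}/V)$. By Chernoff's bound the number of trees is at least $cN^r/V$, with overwhelming probability and for all $u$.

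Now take a completable choice of $r-1$ leaves from the remaining groups, and use a tree with $r$ leaves in place of the first leaf. This gives $cN^{2r-1}/V$ fitting trees with $2r-1$ leaves and label $u$.
\end{proof}

For the connectivity of a whole fiber we need flexibility at all of its points.

\begin{lemma}\label{lem:flex}
Let $d$ be even. There are constants $L_0$ and $c$ such that if $W$ is regular, and $N$ and $\min_lJ_l$ are larger than a constant, then every $\varepsilon$-overlapping $x\in\{0,1\}^W$ is $c$-flexible.
\end{lemma}

\begin{proof}
Overlap is preserved when successes and failures are interchanged, so it suffices to treat $s=+1$. We use the norm $\|y\|^2=\sum_l(y_l/J_l)^2$ on $\R^m$ and its inner product $\langle\cdot,\cdot\rangle$. Let $\delta\le1/5$ be a small constant, and put
\[
\eta=\frac{\delta}{10m},\qquad h=\Bigl\lceil\frac{\sqrt m}{\eta}\Bigr\rceil,\qquad \gamma=\frac{\delta}{2h},\qquad\kappa=\frac{\gamma}{10\sqrt m}.
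\]
Call $u$ {\em interior} if $\delta J_l\le u_l\le(1-\delta)J_l$ for all $l$. Partition $Q$ into boxes, called blocks, with sides between $\kappa J_l$ and $2\kappa J_l$. By (R2), every residue class modulo $2\Z^m$ in every block contains at least $cN$ subjects. A block is $1$-rich ($0$-rich) if at least a fraction $\delta$ of its subjects are successes (failures). Every block is one or both. A {\em shift} is a pair of a failure $i$ and a success $i'$ whose displacement $a_i-a_{i'}$ has norm at most $2\eta$.

\step{1} {\em For every $\omega$ with $\|\omega\|=1$ there are a $1$-rich block $B_1$ and a $0$-rich block $B_0$ such that $B_0\cup B_1$ has diameter at most $2\eta$, and $\langle\omega,y_0-y_1\rangle\ge\gamma$ for all $y_0\in B_0$, $y_1\in B_1$.}

Call a subject ordinary if its cell is interior and its block is rich in its response. By (R2) at most $C\delta N$ subjects are not ordinary, with $C$ independent of $\delta$. By (\ref{eq:overlap}) each response occurs at least $\varepsilon N$ times, so both occur among the ordinary subjects. Let $\alpha$ be the minimum of $\langle\omega,a_i\rangle$ over the ordinary successes. Suppose that all ordinary failures had $\langle\omega,a_i\rangle<\alpha+\delta$. Write $\langle\omega,u\rangle-\alpha=\omega'\cdot\bar u$, where $|\omega'|\ge1/4$. For $\omega'$ the left side of (\ref{eq:overlap}) would be at most $C\delta N$, which is impossible for small $\delta$.

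So there is a segment from a $1$-rich block to a $0$-rich block along which $\langle\omega,\cdot\rangle$ increases by at least $\delta$. Divide it into $h$ equal parts, and round the division points to cells. Some two consecutive points lie in a $1$-rich and a $0$-rich block, in this order. Since blocks have diameter at most $\gamma/5$, these two blocks have the required properties.

In particular, for any $y\in\R^m$ there are at least $cN^2$ shifts whose displacement $v$ satisfies
\begin{equation}\label{eq:steer}
\|y-v\|^2\le\|y\|^2-2\gamma\|y\|+4\eta^2 .
\end{equation}
From now on $B_0,B_1$ denote one fixed pair of blocks as above.

\step{2} {\em A set of subjects with smooth sums.}

We measure sets of subjects by the weights $\lambda_i$ of (R2), and $o(1)$ refers to large $N$ and $\min_lJ_l$. If in some residue class $D$ of $B_1$ modulo $2\Z^m$ one response carries at least $0.6$ of the weight, choose that class and that response, and put $q=2$. Otherwise put $D=B_1$ and $q=1$, and choose a response carrying at least half of the weight of $D$. Let $\beta$ be the normalized restriction of $\lambda$ to the subjects in $D$ with the chosen response. Fix $u_0\in D$ and put $v_i=(a_i-u_0)/q\in\Z^m$. Let $\psi(\xi)=\E_\beta\,e^{2\pi{\rm i}\,\xi\cdot v_i}$, and define $\psi_0$ in the same way from all subjects in $D$. Put $|\xi|_*=\max_lJ_l\operatorname{dist}(\xi_l,\Z)$. We show that
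\begin{equation}\label{eq:fourier}
|\psi(\xi)|\le1-c\min(1,|\xi|_*^2).
\end{equation}

The indicator of a residue class is an average of characters. So (R2) and the formula for a geometric sum give $|\psi_0(\xi)|\le C/|\xi|_*+o(1)$. Let $\zeta=e^{2\pi{\rm i}\,\xi\cdot v_i-{\rm i}\arg\psi(\xi)}$. Since $|1+\zeta+\zeta^2|=|1+2\operatorname{Re}\zeta|$ and the chosen response carries at least half of the weight of $D$,
\[
(1+2|\psi(\xi)|)^2\le\E_\beta|1+\zeta+\zeta^2|^2\le2\bigl(3+4|\psi_0(\xi)|+2|\psi_0(2\xi)|\bigr)\le7
\]
whenever $|2\xi|_*\ge C_1$, for a constant $C_1$. Then $|\psi(\xi)|\le0.9$. If $0<|2\xi|_*<C_1$, apply this to $k\xi$ with $k=\lceil C_1/|2\xi|_*\rceil$. Here $|2k\xi|_*=k|2\xi|_*$, because the $J_l$ are large. As $1-|\psi(k\xi)|\le k^2(1-|\psi(\xi)|)$, we obtain (\ref{eq:fourier}) with $|2\xi|_*$ in place of $|\xi|_*$.

It remains to consider $\xi$ near a point $\xi_0\in\frac12\Z^m\setminus\Z^m$. The character given by $\xi_0$ takes each of the values $\pm1$ on a fraction $1/2+o(1)$ of the weight of $D$. Under $\beta$ each value has probability at most $5/6+o(1)$ if $q=2$, and at most $0.6+o(1)$ if $q=1$. Hence $|\psi(\xi)|\le0.7+C|\xi-\xi_0|_*$, and (\ref{eq:fourier}) follows.

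Next we note that
\begin{equation}\label{eq:3r}
\#\{(i_1,\dots,i_{3r})\in W^{3r}\mid a_{i_1}+\dots+a_{i_{3r}}=y\}\le CN^{3r}/V .
\end{equation}
Indeed (R1) applies to the tuples in which at least $r$ subjects occur exactly once, and there are at most $CN^{2r}$ other tuples. By Parseval's identity, $\int_{[0,1]^m}|\psi|^{6r}\le C/V$.

Put $R=4\eta^2/\gamma+4d\eta$. Let $i_1,\dots,i_k$ be independent with law $\beta$, and let $y\in\Z^m$ satisfy $\|y-k\,\E_\beta v_i\|\le R$. Then
\[
\Pr(v_{i_1}+\dots+v_{i_k}=y)=\int_{[0,1]^m}\psi(\xi)^ke^{-2\pi{\rm i}\,\xi\cdot y}\,d\xi .
\]
On $|\xi|_*\le k^{-2/5}$ the integrand has argument $O(k|\xi|_*^3+R|\xi|_*)$ and modulus at least $e^{-Ck|\xi|_*^2}$. For large $k$ this part contributes at least $ck^{-m/2}/V$. By (\ref{eq:fourier}) the rest is at most $(1-ck^{-4/5})^{k-6r}C/V$ in absolute value. We fix a large multiple $k\ge3r+2$ of $d-1$ and conclude that
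\begin{equation}\label{eq:lclt}
\Pr(v_{i_1}+\dots+v_{i_k}=y)\ge c/V .
\end{equation}

\step{3} {\em For every class $y$ modulo $2\Z^m$ there is $j\in\{d-1,2d-2\}$ such that at least $cN^{2j}$ sequences of $j$ shifts have total displacement in $y$.}

Call a class $0$-popular ($1$-popular) if it contains at least $cN$ failures (successes) in $B_0\cup B_1$. Every class is one or both. Take a $0$-popular class $y_0$ and a $1$-popular class $y_1$. If $y_0+y$ is $1$-popular, then $y\equiv y_0-(y_0+y)$ is the displacement class of $cN^2$ shifts. Otherwise $y\equiv(y_0+y-y_1)+(y_0-y_1)$ is a sum of two such classes. Since $d-1$ is odd, we can use each class $d-1$ times.

\step{4} Let $u$ be interior. We construct a failure $i_0$ and a sequence of shifts with total displacement $u-a_{i_0}$, as follows.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(i)] Choose a failure $i_0$ in an interior cell.
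\item[(ii)] Choose $k$ subjects in $B_0\cup B_1$ whose response is opposite to that of $\beta$. Each will form a shift with a subject drawn from $\beta$ in (v). Let $y$ be $u-a_{i_0}$ minus the expected total displacement of these $k$ shifts.
\item[(iii)] Choose $k'$ shifts in turn according to (\ref{eq:steer}), each time subtracting the displacement from $y$. If $k'$ is a large constant multiple of $d-1$, then at the end $\|y\|\le4\eta^2/\gamma+2\eta$.
\item[(iv)] Use Step 3 to ensure that the required sum of the cells of the $k$ missing subjects lies in $ku_0+2\Z^m$. After this $\|y\|\le R$.
\item[(v)] Choose the $k$ missing subjects so that the total is exact. By (\ref{eq:lclt}) there are at least $cN^k/V$ ways.
\end{enumerate}
In (i)--(iv) a positive fraction of all choices is allowed. So the sum of $VN^{-L}$ over these sequences is at least $c$, where $L$ is the number of subjects listed. By (\ref{eq:3r}) the sequences with a repeated subject contribute $O(1/N)$, and we discard them.

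The Steinitz lemma \citep{GS} states that vectors in $\R^m$ of norm at most one and sum zero can be ordered so that all partial sums have norm at most $m$. Apply it to the displacements minus their average. We can then order the shifts so that the path from $a_{i_0}$ to $u$ stays within $4m\eta<\delta$ of the segment between these points, and hence in $Q$. Reordering loses at most a constant factor in the count. Starting with the leaf $i_0$ and attaching $d-1$ shifts at each inner node, we obtain a rooted tree with label $u$ which fits $x$.

This proves the required bound for interior $u$, and so for $u\in Q_0$. For an arbitrary $u\in Q$, take a representation from Lemma~\ref{lem:box}(a) and a fitting tree of the proper sign for each of its $r$ terms. By (\ref{eq:treebound}) we may require disjoint leaves. The resulting trees contribute at least $V\cdot cV^{r-1}(c/V)^r\ge c$.
\end{proof}

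We may assume that $\varepsilon\le\varepsilon_0$ in Lemma~\ref{lem:overlap}(a). Fix $L_0$ and $c_0$ so that Lemma~\ref{lem:random}(c), and for even $d$ also Lemma~\ref{lem:flex} with $\varepsilon/4$ in place of $\varepsilon$, give $c_0$-flexibility. We call $x$ {\em stiff} if it is not $c_0$-flexible.

\section{A logarithmic Sobolev inequality for tree moves}
\label{app:tree-lsi}

Let $F\subset\{0,1\}^W$ be a fiber, $|W|=N$, and put $L_1=2dL_0$. For $f:F\to\R$ define
\[
\cD_z(f)=\sum_{x,\,x+z\in F}(f(x+z)-f(x))^2,\qquad
\cT_W(f)=\sum_{\tau\text{ closed},\ L(\tau)\le L_1}VN^{-L(\tau)}\,\cD_{z(\tau)}(f),
\]
\[
\cR_W(f)=\frac1{|F|}\sum_{x\in F\text{ stiff}}\ \sum_{y\in F}(f(x)-f(y))^2 .
\]
The form $\cR_W$ consists of artificial jumps between the stiff points and the whole fiber. It is needed only for Theorem~\ref{thm:main}(a).

\begin{proposition}\label{prop:tree}
There is a constant $C_0$ such that if $W$ is regular and $F$ is $\varepsilon/4$-overlapping, then for all $f\ge0$,
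\[
\Ent_F(f^2)\le N(\log N)^{C_0}\bigl(\cT_W(f)+\cR_W(f)\bigr).
\]
\end{proposition}

We use a Poincar\'e inequality for the labels.

\begin{lemma}\label{lem:pairs}
Let $U$ be the set of $(u_1,\dots,u_p)\in Q_0^p$ with a given signed sum, where $p\ge d$, and let $u$ be uniform on $U$. For every function $G$ on $U$,
\[
\Var G(u)\le C_p\sum_{I\subset[p],\ |I|=d}\E\,\Var\bigl(G(u)\mid u_j,\ j\notin I\bigr),
\]
where $C_p$ depends only on $p$.
\end{lemma}

\begin{proof}
By reflecting $Q_0$ we may take all signs positive. It suffices to treat sets $I$ of size two. Consider the chain which picks a random pair of positions and resamples the two points given their sum. The $m$ coordinates are resampled independently. Call two states adjacent if they differ by the transfer of one unit, in one coordinate, between two positions $j,j'$. This makes $U$ a connected graph.

Start two copies of the chain at adjacent states. If the pair $\{j,j'\}$ is picked, they can be made equal. If the pair contains exactly one of $j,j'$, the two sums differ by one in that coordinate. The first value of the pair is then uniform on two intervals, the endpoints for the larger sum exceeding the others by $0$ or $1$. The quantile coupling keeps the states adjacent. They also stay adjacent in the remaining case. Thus the expected graph distance contracts by the factor $1-1/\binom p2$. Such a contraction implies a spectral gap of at least $1/\binom p2$ \citep[Theorems 13.1 and 14.6]{LP}, which is the assertion.
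\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tree}]
Normalize $f^2$ to have mean one on $F$, so that $\sum_F(f-1)^2\le\Ent_F(f^2)$. Write $\cT=\cT_W(f)$ and $\cR=\cR_W(f)$. Let $S_1,S_3$ be as in Section~\ref{sec:slab}, and call $w\in S_3$ {\em usable} if it is $c_0/2$-flexible. By (\ref{eq:treebound}), a point of $S_3$ within bounded Hamming distance of a non-stiff point is usable. Sums over $w$ below are over usable points.

Suppose that $w$ has $k$ fewer successes than the points of $F$; then $|k|\le3\rho$. Put $p=p(w)=2p_0+k$, with $p_0$ a large constant, and let $s_j=-1$ for $j\le p_0$ and $s_j=1$ for $p_0<j\le p$. Call $u=(u_1,\dots,u_p)\in Q^p$ {\em admissible} if $Aw+\sum_js_j\bar u_j=b$. Let $U(w)$ be the set of admissible $u\in Q_0^p$. By Lemma~\ref{lem:box}(c), $cV^{p-1}\le|U(w)|\le V^{p-1}$.

A {\em completion} of $w$ is a list $\sigma=(\tau_1,\dots,\tau_p)$ of rooted trees with $r<L(\tau_j)\le L_0$, disjoint leaves and admissible labels, such that $\tau_j$ fits $w$ with sign $s_j$. Then
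\[
x(\sigma)=w+\sum_js_jz(\tau_j)\in F,
\]
and we write $f(\sigma)$ for $f(x(\sigma))$. For any list $\sigma$ of trees put $[\sigma]=\prod_{\tau\in\sigma}N^{-L(\tau)}$. The sum of $[\sigma]$ over all lists of bounded length, made of trees of bounded size, is at most $C$.

To {\em draw} trees for a usable $w$ and a bounded number $j$ of signed labels means to choose fitting trees as above, with these labels and disjoint leaves, with probability proportional to $[\sigma]$. We may also require them to avoid one given subject. By flexibility and (\ref{eq:treebound}), each possible list has probability between $cV^j[\sigma]$ and $CV^j[\sigma]$. In particular the law of a sublist is at most $C$ times its law when it is drawn alone. Let $\nu_{w,u}$ be the law of a completion drawn for the labels $u$, and let $\nu_w$ be its average over $u\in U(w)$. On its support, $cV[\sigma]\le\nu_w(\sigma)\le CV[\sigma]$.

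\step{1} {\em We have}
\begin{equation}\label{eq:cover}
\sum_{w}\nu_w\{x(\sigma)=x\}\le CV\quad(x\in F),\qquad
\sum_{w\in S_1}\nu_w\{x(\sigma)=x\}\ge cV\quad(x\in F\text{ not stiff}).
\end{equation}
The first bound holds because $x$ and $\sigma$ determine $w$. For the second, at least $cV^{2p_0}$ vectors $u\in Q_0^{2p_0}$ satisfy $|\sum_js_j\bar u_j|\le1$, as we see by taking $u_{p_0+j}$ close to $u_j$. For each of them, the lists with disjoint leaves which fit $x$ with the signs $-s_j$ have $\sum[\sigma]\ge cV^{-2p_0}$. Each such list is a completion of the usable point $x-\sum_js_jz(\tau_j)\in S_1$.

\step{2} An {\em exchange} is a pair of completions $\sigma$ of $w$ and $\sigma'$ of $w'$ of one of the following kinds. The new trees are required to have leaves disjoint from those of $\sigma$.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[I.] $w'=w$, and one tree is replaced by a new tree.
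\item[II.] $w'=w$, and $d$ trees are replaced by $d$ new trees.
\item[III.] $w'=w+\Be_i$, the last $d$ trees are replaced by $d-1$ new trees, and no tree contains $i$.
\end{enumerate}
In each case $x(\sigma')-x(\sigma)=\pm z(\tau)$ for a closed tree $\tau$ with $L(\tau)\le L_1$. In case I it consists of the old tree and the $r$ subtrees at the root of the new one. In case II it consists of the $2d$ changed trees, and in case III of the $2d-1$ changed trees and the leaf $i$. The exchange is determined by $x(\sigma)$, $\tau$, the unchanged trees and a bounded number of choices. Summing over the unchanged trees gives
\begin{equation}\label{eq:exchange}
\sum_{\rm I,\,II}V^2[\sigma\cup\sigma']\,(f(\sigma)-f(\sigma'))^2\le CV\cT,\qquad
\sum_{\rm III}V^2[\sigma\cup\sigma']\,(f(\sigma)-f(\sigma'))^2\le CNV\cT .
\end{equation}
We shall also use the following consequence of the triangle inequality. If a random pair $(\sigma,\sigma')$ has marginal laws at most $C\nu$ and $C\nu'$, then
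\begin{equation}\label{eq:means}
(\E_\nu f-\E_{\nu'}f)^2\le C\bigl(\Var_\nu f+\Var_{\nu'}f+\E(f(\sigma)-f(\sigma'))^2\bigr).
\end{equation}

\step{3} {\em We have}
\begin{equation}\label{eq:var}
\sum_w\Var_{\nu_w}f\le CV\cT .
\end{equation}

Let $G(w,u)$ and $v(w,u)$ be the mean and the variance of $f$ under $\nu_{w,u}$. Given two completions, a third one from $\nu_{w,u}$ is disjoint from both with probability at least $1/2$. Hence for independent $\sigma,\sigma''$ with law $\nu_{w,u}$,
\[
v(w,u)\le C\,\E\bigl[(f(\sigma)-f(\sigma''))^2;\ \sigma,\sigma''\text{ have disjoint leaves}\bigr].
\]
Pass from $\sigma$ to $\sigma''$ one tree at a time. A given exchange of kind I occurs with probability at most $CV^{p+1}$ times the product $[\,\cdot\,]$ over its $p+1$ trees. By (\ref{eq:exchange}),
\begin{equation}\label{eq:v}
\sum_w\ \sum_{u\text{ admissible}}V^{1-p}\,v(w,u)\le CV\cT .
\end{equation}

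It remains to bound the variance of $G(w,u)$ for $u$ uniform on $U(w)$. Fix a set $I$ of $d$ positions, and let $u'$ be uniform among the admissible vectors in $Q^p$ which agree with $u$ outside $I$. Given the labels outside $I$, the vectors $u$ and $u'$ are independent. So the term of Lemma~\ref{lem:pairs} for $I$ is at most $\E(G(w,u)-G(w,u'))^2$. By Lemma~\ref{lem:box}(b), each pair $(u,u')$ has probability at most $CV^{2-p-d}$, and each $u'$ has probability at most $CV^{1-p}$.

Draw trees for the $p$ labels of $u$ together with the $d$ new labels. We obtain an exchange of kind II, each value of which has probability at most $CV^2[\sigma\cup\sigma']$. Apply (\ref{eq:means}) to $\nu_{w,u}$ and $\nu_{w,u'}$, average over $(u,u')$ and sum over $w$. By (\ref{eq:exchange}) and (\ref{eq:v}) the result is at most $CV\cT$. This proves (\ref{eq:var}).

\step{4} {\em Put $h(w)=(\E_{\nu_w}f^2)^{1/2}$ for usable $w$, and $h(w)=1$ at the other points of $S_3$. Then}
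\begin{equation}\label{eq:Gamma}
\Gamma(h)\le CNV(\cT+\cR).
\end{equation}

First let $w$ and $w'=w+\Be_i$ be usable, and put $p=p(w)$. By Minkowski's inequality for independent completions,
\[
(h(w)-h(w'))^2\le\Var_{\nu_w}f+\Var_{\nu_{w'}}f+(\E_{\nu_w}f-\E_{\nu_{w'}}f)^2 .
\]
Choose $(u,u')$ uniformly among the pairs in $U(w)\times U(w')$ whose first $p-d$ labels agree. For such a pair, the last $d$ labels of $u$ minus the last $d-1$ labels of $u'$ sum to $a_i$. By Lemma~\ref{lem:box}(a) and (c) there are at least $cV^{r-1}V^{p-d-1}=cV^{p+d-3}$ pairs. A given $u$ occurs in at most $V^{d-2}$ of them, and a given $u'$ in at most $V^{d-1}$. Draw trees avoiding $i$ for all $p+d-1$ labels. We obtain an exchange of kind III with marginal laws at most $C\nu_w$ and $C\nu_{w'}$, each value of which has probability at most $CV^2[\sigma\cup\sigma']$. By (\ref{eq:means}), (\ref{eq:exchange}) and (\ref{eq:var}), these pairs $w,w'$ contribute at most $CNV\cT$ to $\Gamma(h)$.

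Now let $w$ be usable and let a neighbor of $w$ be unusable. Then $x(\sigma)$ is stiff for every completion $\sigma$ of $w$. Since $(h(w)-1)^2\le\E_{\nu_w}(f-1)^2$, it follows from (\ref{eq:cover}) that these pairs contribute at most $CNV\sum_{x\text{ stiff}}(f(x)-1)^2$. The last sum is at most $\cR$, again by Minkowski's inequality. This proves (\ref{eq:Gamma}).

\step{5} Let $F^\circ$ be the set of non-stiff points of $F$. Apply the chain rule to the measure on pairs $(w,\sigma)$ given by $\nu_w(\sigma)$, for usable $w\in S_1$. By (\ref{eq:cover}) and (\ref{eq:ent}),
\[
cV\Ent_{F^\circ}(f^2)\le\Ent_{S_1}(h^2)+C\log N\sum_w\Var_{\nu_w}f .
\]
By (\ref{eq:cover}) we also have $\sum_{S_3}(h-1)^2\le CV\Ent_F(f^2)$. Theorem~\ref{thm:slab}, (\ref{eq:var}) and (\ref{eq:Gamma}) now give
\[
\Ent_{F^\circ}(f^2)\le N\Lambda(\cT+\cR)+CN^{-5}\Ent_F(f^2).
\]
Let $\tilde f$ equal $f$ at the stiff points, and let it equal on $F^\circ$ the root mean square of $f$ over $F^\circ$. Then $\Ent_F(f^2)=\Ent_{F^\circ}(f^2)+\Ent_F(\tilde f^2)$. By (\ref{eq:ent}) and Minkowski's inequality,
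\[
\Ent_F(\tilde f^2)\le\frac{CN}{|F|}\sum_{x,y\in F}(\tilde f(x)-\tilde f(y))^2\le CN\cR .
\]
Absorbing the term $CN^{-5}\Ent_F(f^2)$ completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:positive}}
\label{app:sparse}

On a fiber $F\subset\{0,1\}^n$ put
\[
\cE(f)=Vn^{-2d}\sum_{z\in\cB_d}\cD_z(f).
\]
If $[n]$ is regular, then $|\cB_d|\le Cn^{2d}/V$, so the quadratic form of $I-P_d$ is at least $c\,\cE$. For $W\subset[n]$, fixing the responses outside $W$ splits $F$ into fibers of $W$, which we call {\em slices}.

\begin{proposition}\label{prop:sparse}
Consider a random design satisfying (\ref{eq:range}) with $C_*$ large, and fix a set $W$ of $N=\lfloor n/(\log n)^{C_0+2}\rfloor$ subjects. With overwhelming probability $W$ is regular, and for every fiber $F$ and every $f:F\to\R$,
\[
\sum_{F'}\cT_W(f|_{F'})\le\Lambda\,\cE(f)+C\sum_{F'}\cR_W(f|_{F'}).
\]
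Both sums are over the $\varepsilon/4$-overlapping slices of $F$.
\end{proposition}

\begin{proof}
Take disjoint sets $W_1,\dots,W_{L_1}$ of $n'=\lfloor n/(2L_1)\rfloor$ subjects outside $W$. For large $C_*$, Lemma~\ref{lem:random} applies to $W$, to the $W_l$ and to $[n]$. Put
\[
\chi_l(u)=\frac{\#\{i\in W_l\mid a_i=u\}}{n'\pi(u)},
\]
which has mean one. Let $\tau$ be a closed tree on $W$ with $L\le L_1$ leaves and $k$ inner nodes. Then $L+k=2d+rk$ and $k\le L_1$. The tree has $k+1$ {\em junctions}: the $2d$ top nodes, and each inner node together with its $r$ children. The $2d$ labels in a junction have signed sum zero. Each leaf lies in one junction and each inner node in two. Number the inner nodes by a rule depending only on the shape of $\tau$, and let $u_1(\tau),\dots,u_k(\tau)$ be their labels. On a fiber of $W$ define, for $0\le j\le L_1$,
\[
\cH_j=\cR_W+\sum_\tau\omega_j(\tau)\,\cD_{z(\tau)},\qquad
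\omega_j(\tau)=VN^{-L}\prod_{l\le\min(j,k)}\chi_l(u_l(\tau)).
\]
Thus $\cH_0=\cR_W+\cT_W$, and in $\cH_j$ the first $j$ inner nodes are occupied by subjects.

\step{1} {\em Suppose that Lemma~\ref{lem:random}(a) holds for all choices of $r$ sets among $W,W_1,\dots,W_{j-1}$, with repetition. Then}
\begin{equation}\label{eq:weights}
\sum_{\tau:\ k\ge j,\ u_j(\tau)=u}\omega_{j-1}(\tau)\le\frac CV\quad(u\in Q),\qquad\sum_\tau\omega_{j-1}(\tau)\le C .
\end{equation}

Fix a shape. Give each leaf the factor $1/N$, the inner node $l<j$ the factor $\chi_l$ of its label, and the other inner nodes the factor one. A {\em branch} at a node consists of the other $r$ nodes of one of its junctions, together with all nodes beyond them. We claim that, for a fixed label at the node, the sum over all ways of filling the branch of the product of the factors is at most $C/V$.

By induction, each of the $r$ nodes, with what lies beyond it, gives a measure on its label which is at most $C$ times one of the following: the empirical distribution of $W$, that of its own set $W_l$, or the uniform distribution on $Q$. If a uniform distribution occurs, the signed sum takes the required value with mass at most $C/V$. Otherwise the same bound is Lemma~\ref{lem:random}(a), since the leaves are distinct. This proves the claim. The two branches at the inner node $j$ give the first inequality of (\ref{eq:weights}), and the branch at a leaf gives the second.

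\step{2} {\em With overwhelming probability, $\cH_j\ge\frac12\cH_{j-1}$ for all $j$, on all $\varepsilon/4$-overlapping fibers of $W$.}

Condition on the cells of $W,W_1,\dots,W_{j-1}$. We may assume that $W$ is regular, that (\ref{eq:weights}) holds, and by induction that $\cH_{j-1}\ge2^{1-j}\cH_0$. Fix a fiber. Then $\cH_j$ is the average over $i\in W_j$ of the independent forms
\[
Y_i=\cR_W+\sum_{\tau:\ k<j}\omega_{j-1}(\tau)\cD_{z(\tau)}
+\frac1{\pi(a_i)}\sum_{\tau:\ k\ge j,\ u_j(\tau)=a_i}\omega_{j-1}(\tau)\cD_{z(\tau)} .
\]
Regard these as matrices on the functions with sum zero. Their mean is the matrix $H$ of $\cH_{j-1}$. The matrices of $\cD_z$ and $\cR_W$ have norm at most four. So (\ref{eq:weights}) gives $0\preceq Y_i\preceq C_2I$ for a constant $C_2$. Since $e^{-y}\le1-0.6y$ on $[0,1]$ and the logarithm is operator monotone,
\[
\log\E\,e^{-Y_i/C_2}\preceq-0.6H/C_2 .
\]
For a fixed symmetric matrix $G$ and a random symmetric matrix $Z$ we have $\E\tr e^{G+Z}\le\tr\exp(G+\log\E e^Z)$ \citep[Corollary 3.3]{Tropp}. Applying this $n'$ times,
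\[
\Pr\bigl(\cH_j\not\ge\tfrac12\cH_{j-1}\bigr)
\le\E\tr\exp\Bigl(\frac{n'H}{2C_2}-\sum_i\frac{Y_i}{C_2}\Bigr)
\le\tr\exp\Bigl(-\frac{n'H}{10C_2}\Bigr).
\]
By Proposition~\ref{prop:tree}, the bound (\ref{eq:heat}) holds for $\cH_{j-1}$ with $T=2^jn/(\log n)^2$. The last trace is the average over $x$ of the left side of (\ref{eq:heat}) at $t=n'/(10C_2)$. Hence it is at most $e^{2-c(\log n)^2}$. There are at most $(n+1)^{m+1}V$ fibers, so a union bound completes this step.

\step{3} Call a closed tree {\em occupied} if for each inner node $l$ a subject of $W_l$ in the cell $u_l(\tau)$ has been chosen. Then $\cH_{L_1}-\cR_W$ is a sum of forms $\cD_{z(\tau)}$ over occupied trees, with coefficients at most
\[
\frac{CV^{k+1}}{N^Ln^k}\le\Lambda\,\frac{V}{n^{2d}}\Bigl(\frac V{n^r}\Bigr)^k .
\]
The junctions of an occupied tree give moves $z_0,\dots,z_k\in\cB_d$ with sum $z(\tau)$. The subject at an inner node occurs in two of them, with opposite signs.

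Suppose that $x$ and $x+z(\tau)$ lie in $F$. The response of the subject at each inner node prescribes which of its two moves has to come first. These prescriptions orient the edges of the tree formed by the junctions, so some order of the moves satisfies all of them. In this order the moves lead from $x$ to $x+z(\tau)$ inside $F$. An intermediate point and the set of moves already made determine $x$. Therefore $\cD_{z(\tau)}\le C\sum_l\cD_{z_l}$ on $F$.

By (R1) for $[n]$, a given move is a junction of at most $C(n^r/V)^k$ occupied trees with $k$ inner nodes. Hence the sum of $\cH_{L_1}-\cR_W$ over the slices of $F$ is at most $\Lambda\cE$. By Step 2, $\cT_W\le2^{L_1}\cH_{L_1}$ on the $\varepsilon/4$-overlapping slices, and the proposition follows.
\end{proof}

The next lemma passes from subsets of the subjects to all of them.

\begin{lemma}\label{lem:average}
Let $V\le n^r$ and $n^{1/3}\le N\le n$. Let $\mathcal G$ contain all but a negligible fraction of the $N$-subsets of $[n]$, and let $W$ be a uniform $N$-subset. For every $\varepsilon$-overlapping fiber $F$ and every $f:F\to\R$,
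\[
\cT_{[n]}(f)\le C\,\E_W\Bigl[1_{W\in\mathcal G}\sum_{F'}\cT_W(f|_{F'})\Bigr]+\delta_n\sum_{x\in F}(f(x)-1)^2,
\]
where $F'$ runs over the $\varepsilon/2$-overlapping slices and $\delta_n$ is negligible.
\end{lemma}

\begin{proof}
The $L$ leaves of a closed tree lie in $W$ with probability at least $c(N/n)^L$. This gives the inequality without the last term, if we include all $W$ and all slices. On any slice, $\cT_W(f|_{F'})\le CV\sum_{F'}(f-1)^2$. By Lemma~\ref{lem:overlap}(b), each $x\in F$ lies in an omitted slice with negligible probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
With overwhelming probability $[n]$ is regular and, by Markov's inequality, all but a negligible fraction of the sets $W$ satisfy the conclusion of Proposition~\ref{prop:sparse}. Let $\mathcal G$ be the family of these sets. Lemma~\ref{lem:average}, with $\varepsilon/2$ in place of $\varepsilon$, shows that on every $\varepsilon/2$-overlapping fiber
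\begin{equation}\label{eq:compare}
\cT_{[n]}(f)\le\Lambda\,\cE(f)+C\cR'(f)+\delta_n\sum_F(f-1)^2,\qquad
\cR'(f)=\E_W\Bigl[1_{W\in\mathcal G}\sum_{F'}\cR_W(f|_{F'})\Bigr],
\end{equation}
where $F'$ runs over the $\varepsilon/4$-overlapping slices. Insert this in Proposition~\ref{prop:tree} for $[n]$. When $f^2$ has mean one, the last term of (\ref{eq:compare}) is at most $\delta_n\Ent_F(f^2)$ and can be absorbed. With $\cR^*=\cR_{[n]}+\cR'$ we obtain
\begin{equation}\label{eq:final}
\Ent_F(f^2)\le n\Lambda\bigl(\cE(f)+\cR^*(f)\bigr).
\end{equation}
The exponent in $\Lambda$ does not depend on $C_*$.

In case (b), Lemma~\ref{lem:flex} gives $\cR^*=0$. Taking for $f$ the indicator of a connected component shows that $F$ is connected. The bound on the distance follows from (\ref{eq:tv}).

In case (a), the fiber of $X$ is $\varepsilon$-overlapping with overwhelming probability, by Lemma~\ref{lem:overlap}(a). The total jump rate of $\cR^*$ at any point is at most four. Let $R^*$ be its matrix and put $\tilde P=P_d-R^*/16$. This is a symmetric transition matrix with diagonal entries at least $1/4$. By (\ref{eq:final}) and (\ref{eq:tv}), $\|\tilde P^{t_0}(X,\cdot)-\mu_F\|_{\rm TV}$ is negligible for $t_0=\lceil n(\log n)^{C_*}\rceil$.

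Start both chains at $X$, and couple them to agree until $\tilde P$ makes an artificial jump. Given the design and $F$, the point $X$ is uniform on $F$, so the chains are stationary. The mean jump rate of a form $\cR_W$ is at most twice the fraction of stiff points in its fiber. Hence the overall probability of an artificial jump in $t_0$ steps is at most
\[
t_0\bigl(\Pr(X\text{ is stiff})+\E_W\Pr(X_W\text{ is stiff})\bigr),
\]
which is negligible by Lemma~\ref{lem:random}(c). Therefore $\E\|P_d^{t_0}(X,\cdot)-\mu_F\|_{\rm TV}$ is negligible. Markov's inequality, and the monotonicity of the distance in $t$, give (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Here $d=2$, and $n\ge V\ge J_*$ is large. The set $[n]$ is regular, with $\lambda_i=1/(Vn_{a_i})$. Choose $n_0=\lfloor n^{2/5}\rfloor$ subjects independently and uniformly. Their cells form a random design with $\pi(u)=n_u/n$. Since $V\le n$, it satisfies the first inequality of (\ref{eq:range}) with $n_0$ in place of $n$. The chosen subjects are distinct with probability at least $1/2$, and they then form a uniform $n_0$-subset.

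Consequently, for all but a negligible fraction of the $n_0$-subsets $I$, inequality (\ref{eq:compare}) holds with $\cR'=0$ on all $\varepsilon/2$-overlapping fibers of $I$. Here the form $\cE$ of $I$ has the coefficient $Vn_0^{-4}$. A given move lies in $I$ with probability at most $(n_0/n)^4$, so the average of these forms is at most the form $\cE$ of $[n]$. Lemma~\ref{lem:average} gives
\[
\cT_{[n]}(f)\le\Lambda\,\cE(f)+\delta_n\sum_F(f-1)^2
\]
on every $\varepsilon$-overlapping fiber, with $\delta_n$ negligible. By Proposition~\ref{prop:tree} and Lemma~\ref{lem:flex}, $\Ent_F(f^2)\le n\Lambda\,\cE(f)$. We conclude as in case (b) above.
\end{proof}

\end{document}
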